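\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\BF}{\mathbf{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{w}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Q}[Th]{Question}
\begin{document}
\title[Hilbert manifolds of mappings on arbitrary domains]
{Hilbert manifolds of continuous mappings on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Tychonoff space and $Y$ a separable metric space, and give
$C(X,Y)$ the uniform topology. We show that if $C(X,Y)$ is a completely
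metrizable ANR, then all its non-separable components are Hilbert manifolds.
If moreover $X$ is infinite and $Y$ does not have arbitrarily small
components, then $C(X,Y)$ is a Hilbert manifold whose model has the weight
of $\beta X$. This replaces the ANRU hypothesis in a theorem of Yamashita by
a necessary and sufficient one and removes the restrictions on the domain.
We also answer negatively Yamashita's question on uniform ANR's, and we find
a range space for which $C(X,Y)$ is a Hilbert space for all infinite
finite-dimensional metrizable $X$, but is not always locally connected.
\end{abstract}
\maketitle

\section{Introduction}
A metrizable space is an \textit{$\ell^2(\tau)$-manifold}, or a
\textit{Hilbert manifold}, if it is locally homeomorphic to the Hilbert space
$\ell^2(\tau)$ of infinite weight $\tau$. By the work of
Toru\'nczyk~\cite{Tor}, recognizing such a manifold consists of two tasks.
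One shows that the space is a completely metrizable ANR, and one verifies
certain general position properties. For some classes of spaces the second
task is known to be superfluous. This is so for non-separable convex sets in
Fr\'echet spaces (Banakh--Cauty~\cite{BC}) and, under mild restrictions, for
spaces of maps on countable CW complexes with the compact-open topology
(Smrekar--Yamashita~\cite{SY}).

We study the space $C(X,Y)$ of continuous maps into a metric space $Y$ with
the uniform topology, and its open subspace $C_B(X,Y)$ of bounded maps.
Sakai~\cite{Sakai} proved that $C(X,Y)$ is an $\ell^2$-manifold when $X$ is
an infinite metric compactum and $Y$ is a separable complete ANR without
isolated points. For noncompact separable metrizable $X$,
Yamashita~\cite[Theorem 1.1]{Yam} proved that it is an
$\ell^2(2^{\aleph_0})$-manifold when $Y$ is a separable complete ANRU
(see \S2.2) whose path-components have diameters bounded away from zero.
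The uniformly continuous retraction supplied by the ANRU hypothesis is used
there for both tasks.

Our main theorem says that the second task needs no such hypothesis, and no
assumption on the infinite space $X$. We write $\wt(\beta X)$ for the weight
of the \v{C}ech--Stone compactification of $X$.

\begin{Th}\label{main}
Let $X$ be an infinite Tychonoff space and $Y$ a separable metric space whose
path-components have diameters bounded away from zero. Then $C(X,Y)$ is an
$\ell^2(\wt(\beta X))$-manifold if and only if it is a completely metrizable
ANR. The same is true of $C_B(X,Y)$.
\end{Th}

For infinite separable metrizable $X$, the weight of $\beta X$ is $\aleph_0$
or $2^{\aleph_0}$ according as $X$ is compact or not. Thus the theorems of
Sakai and Yamashita are both special cases. Without the condition on
components, we can still describe all the exceptions:

\begin{Th}\label{dichotomy}
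Let $X$ be a Tychonoff space and $Y$ a separable metric space. If $C(X,Y)$ is
a completely metrizable ANR, then each of its components is either a Hilbert
manifold or homeomorphic to a product of at most countably many components
of $Y$. In particular, every non-separable component is a Hilbert manifold.
\end{Th}

Both theorems are proved in \S3. The following application, proved in \S5,
has hypotheses on $Y$ only.

\begin{Cor}\label{examples}
Let $X$ be an infinite Tychonoff space and $Y$ a separable complete metric
space whose path-components have diameters bounded away from zero. Then
$C(X,Y)$ is an $\ell^2(\wt(\beta X))$-manifold if $Y$ is
\begin{itemize}
\item[(i)] an ANRU, or
\item[(ii)] a $\mathrm{CAT}(K)$ space for some $K\in\R$, or
\item[(iii)] a connected Riemannian manifold with sectional curvature bounded
above and positive injectivity radius.
\end{itemize}
\end{Cor}

For range spaces of finite uniform dimension (\S2.2), such as closed subsets
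of $\R^n$, we obtain an exact criterion in \S4.1. The ANRU property, which is
a standing assumption in \cite[Corollary 4.2]{Yam}, becomes part of the
conclusion.

\begin{Th}\label{findim}
For a separable complete metric space $Y$ of finite uniform dimension, the
following are equivalent:
\begin{itemize}
\item[(1)] $C(X,Y)$ is an $\ell^2(\wt(\beta X))$-manifold for every infinite
Tychonoff space $X$.
\item[(2)] $C(\N,Y)$ is an $\ell^2(2^{\aleph_0})$-manifold.
\item[(3)] $Y$ is an ANRU whose path-components have diameters bounded away
from zero.
\end{itemize}
\end{Th}

Yamashita~\cite[Question 4.7]{Yam} asked whether ANRU's can be replaced by
the uniform ANR's of Michael~\cite{Michael}. One may also hope that (1) and
(2) above are equivalent without any assumption on dimension. Both are
refuted in \S4.2:

\begin{Th}\label{counter}
There are separable, complete, path-connected uniform ANR's $Y_1$ and $Y_2$
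with the following properties.
\begin{itemize}
\item[(i)] $C(X,Y_1)$ is not locally connected for any noncompact metrizable
space $X$. One can take $Y_1=\R^\N$.
\item[(ii)] $C(X,Y_2)$ is homeomorphic to $\ell^2(\wt(\beta X))$ for every
infinite finite-dimensional metrizable space $X$, but it is not locally
connected for $X=\bigoplus_{m\in\N}[0,1]^m$.
\end{itemize}
\end{Th}

By (ii), Theorem \ref{main} goes beyond ANRU's already for $X=\N$, and its
ANR condition cannot be replaced by an equivalent condition on $Y$ alone,
even for noncompact separable metrizable $X$. Non-separable range spaces are
treated in \S6.

In place of a retraction onto $Y$, our proof uses short homotopies in the
function space itself, run for a time which depends on the point of $X$.
From \cite{Yam} we borrow the idea of blue and red values at places indexed
by pairs of colors (Proposition \ref{LFAP1}). The transfinite induction in
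Proposition \ref{cells} is in the spirit of Banakh--Zarichnyy~\cite{BZ}, and
the space $Y_2$ is based on the difference between homotopy and uniform
homotopy studied by Calder--Siegel~\cite{CS}.

\section{Preliminaries}
\subsection{Basic terminology}
All spaces are Tychonoff, $X$ and $Y$ are nonempty, and maps are continuous.
We put $I=[0,1]$ and $\BF=C(X,Y)$. Open balls are denoted by $B(y,r)$.
In \S2.4 and \S3 we replace the metric $d$ of $Y$ by $\min\{1,d\}$, which does
not change the topology of $\BF$, and we write $d$ also for the sup-metric.
The subset $C_B(X,Y)$ always refers to the original metric.

For $P\subset X$, let $\overline P$ be its closure in $\beta X$. If
$P\neq\emptyset$, let $\kappa(P)$ be the density of the normed space
$\{u|_P\,;\,u\in C_B(X,\R)\}$, and let $\kappa(\emptyset)=0$. This normed
space is $C(\overline P,\R)$, so $\kappa(X)=\wt(\beta X)$ for infinite $X$.
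We have $\kappa(P\cup P')=\max\{\kappa(P),\kappa(P')\}$.

A set $D\subset X$ is \textit{strongly discrete} if there are maps
$u_x\colon X\to I$ $(x\in D)$ with $u_x(x)=1$ whose supports form a discrete
family. If such a $D$ is infinite, then $\kappa(D)=2^{|D|}$.

\subsection{Uniform versions of ANR}
A metric space $Y$ is an \textit{ANRU} if, whenever $Y$ is a closed subspace
of a metric space $Z$, some $\varepsilon$-neighborhood of $Y$ admits a
uniformly continuous retraction $r$ onto $Y$. It is a \textit{uniform ANR} if
the map $r$ is only required to be uniformly continuous at $Y$, that is,
$d(r(z),r(y))\to0$ uniformly as $d(z,y)\to0$ with $y\in Y$. We say that $Y$
has \textit{uniform dimension} at most $n$ if it has open covers of
arbitrarily small mesh which have order at most $n+1$ and a positive Lebesgue
number.

Let $\CP(Y,\delta)\subset\ell^1(Y)$ be the set of finitely supported
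probability measures whose support has diameter less than $\delta$, with the
$\ell^1$-metric.

\begin{Def}\normalfont
A \textit{barycenter map} on $Y$ is a uniformly continuous map
$\lambda\colon\CP(Y,\delta)\to Y$, for some $\delta>0$, such that
\[
d(\lambda(\mu),\supp\mu)\to0\quad\text{uniformly as }\diam\supp\mu\to0.
\tag{$*$}
\]
\end{Def}

Every ANRU has a barycenter map. Indeed, embed it isometrically as a closed
set in a normed space and put $\lambda(\mu)=r(\sum_y\mu(y)y)$. If
$\|\mu-\nu\|<2$, the two supports meet, and hence
$\|\sum_y(\mu(y)-\nu(y))y\|\leqq\delta\|\mu-\nu\|$.

\begin{Prop}\label{bary}
If $Y$ has a barycenter map, then $C(X,Y)$ is an ANR for every $X$.
\end{Prop}
\begin{proof}
We adapt Dugundji's extension formula. Let $A$ be a nonempty closed set in a
metric space $Z$ and $\varphi\colon A\to\BF$ a map. Take a locally finite
partition of unity $\{\chi_v\}$ on $Z\setminus A$, points $a_v\in A$ and
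numbers $\varepsilon_v>0$ such that $\chi_v(z)>0$ implies
$d(z,a_v)\leqq2d(z,A)$ and $\varepsilon_v\leqq d(z,A)$. Composing
$\varphi(a_v)$ with a fine locally finite partition of unity on $Y$, we get
a map $\mu_v\colon X\to\ell^1(Y)$ such that $\mu_v(x)$ is a probability
measure with finite support in $B(\varphi(a_v)(x),\varepsilon_v)$. Put
$\mu(z,x)=\sum_v\chi_v(z)\mu_v(x)$.

As $z\to a\in A$, the support of $\mu(z,x)$ shrinks to $\varphi(a)(x)$,
uniformly in $x$. So $\tilde\varphi(z)=\lambda(\mu(z,\cdot))$ extends
$\varphi$ over a neighborhood of $A$, and by $(*)$ the extension is
continuous at the points of $A$. It is continuous elsewhere because
$\lambda$ is uniformly continuous and
$\|\mu(z,x)-\mu(z',x)\|\leqq\sum_v|\chi_v(z)-\chi_v(z')|$.
\end{proof}

\subsection{Toru\'nczyk's characterization}
A metrizable space $M$ has the \textit{locally finite approximation property}
(LFAP) if for each open cover $\CU$ there are maps $\psi_k\colon M\to M$
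$(k\in\N)$, $\CU$-close to the identity, whose images form a locally finite
family. It has the \textit{$\kappa$-discrete cells property} if, for each
$\CU$ and $n$, any $\kappa$ maps $I^n\to M$ are $\CU$-close to maps whose
images form a discrete family. This property passes to smaller cardinals.
We use Toru\'nczyk's theorem together with a lemma of \cite{BZ}, as stated in
\cite[Theorem 4.1 and Lemma 4.3]{BR}.

\begin{Th}[Toru\'nczyk~\cite{Tor}]\label{char}
Let $\tau$ be infinite. A connected metrizable space of weight at most $\tau$
is an $\ell^2(\tau)$-manifold if and only if it is a completely metrizable
ANR which has LFAP and the $\kappa$-discrete cells property for all
$\kappa\leqq\tau$ of uncountable cofinality.
\end{Th}

\subsection{The weight of the function space}
For metrizable domains, weights of function spaces were studied by
Costantini~\cite{Cos}. We need estimates valid for all $X$. Fix a map
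$b\colon\R\to I$ equal to $1$ on $I$ and supported in $[-1/2,3/2]$.

\begin{Lem}\label{shell}
Let $u\colon X\to[0,\infty)$ be an unbounded map and
$S_j=u^{-1}([j,j+1])$. Let $P_j\subset S_j$ satisfy $\kappa(P_j)=\kappa(S_j)$.
Then there are $n\in\N$ and a set $J\subset\N$, whose elements differ by at
least $3$, with the following property: for every separable metrizable $Z$,
the maps $X\to Z$ have at most $\kappa(\bigcup_{j\in J}P_j)$ different
restrictions to $u^{-1}([n,\infty))$.
\end{Lem}
\begin{proof}
Choose $n$ for which the infinite cardinal $\nu=\sup_{j\geqq n}\kappa(S_j)$
is least. Since $Z$ embeds in $I^\N$, there are at most $\nu^{\aleph_0}$
restrictions to each $S_j$ with $j\geqq n$, and hence to their union.

By the minimality of $\nu$, there is an infinite $J\subset[n,\infty)$ with
gaps at least $3$ along which $\kappa(S_j)$ is nonzero and nondecreasing,
with supremum $\nu$. For $j\in J$, Riesz's lemma gives a set $E_j$ of maps
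$X\to[-1,1]$ whose restrictions to $P_j$ are at mutual distance at least
$1/2$, where $|E_j|\geqq2$, and $|E_j|=\kappa(P_j)$ if the latter is
uncountable. For $(v_j)\in\prod_{j\in J}E_j$, the bounded map
$\sum_jb(u-j)v_j$ equals $v_j$ on $P_j$. Therefore
$\kappa(\bigcup_{j\in J}P_j)\geqq\prod_{j\in J}|E_j|=\nu^{\aleph_0}$.
\end{proof}

Let $f\in\BF$ and let $\CV$ be an open cover of $Y$. We call $P\subset X$
\textit{$(f,\CV)$-small} if $P\subset\bigcup_iu_i^{-1}(1)$ for some maps
$u_i\colon X\to I$ whose supports form a discrete family and are each sent by
$f$ into a member of $\CV$. Every strongly discrete set is $(f,\CV)$-small,
as one sees by shrinking the supports of the $u_x$.

\begin{Prop}\label{weight}
Let $Y$ be separable, and let $f$ and $\CV$ be as above.
\begin{itemize}
\item[(i)] There is an $(f,\CV)$-small set $P$ with $\kappa(P)=\kappa(X)$.
\item[(ii)] $\wt(\BF)\leqq\kappa(X)$.
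\end{itemize}
\end{Prop}
\begin{proof}
Choose maps $q_i\colon Y\to I$ $(i\in\N)$, each supported in a member of
$\CV$, such that the interiors of the sets $q_i^{-1}(1)$ cover $Y$. The sum
$q=\sum_m\prod_{i\leqq m}(1-q_i)$ is locally finite, and
$q^{-1}([0,n])\subset\bigcup_{i\leqq n+1}\supp q_i$.

(i) Put $u=qf$. Each $S_j$ is the union of finitely many sets
$S_j\cap f^{-1}(\supp q_i)$. Let $P_j$ be one of them with
$\kappa(P_j)=\kappa(S_j)$. A union of $P_j$'s whose indices differ by at
least $3$ is $(f,\CV)$-small: multiply $b(u-j)$ by $q_i'f$, where
$q_i'\colon Y\to I$ equals $1$ on $\supp q_i$ and is supported in a member
of $\CV$. If $\kappa(X)=\kappa(S_j)$ for some $j$, take $P=P_j$. Otherwise
$\kappa(X)=\kappa(u^{-1}([n,\infty)))$ for every $n$, and we take
$P=\bigcup_{j\in J}P_j$ from Lemma \ref{shell}, applied with $Z=\R$.

(ii) Construct $q$ for the cover by $\varepsilon$-balls. For each $n$ fix
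finitely many balls $B(y_{n,i},\varepsilon)$ covering $q^{-1}([0,n+2])$. Fix
a dense set $\mathcal D\subset C_B(X,\R)$ of size $\kappa(X)$. To each
$g\in\BF$, with $u=qg$, we assign the following data:
\begin{itemize}
\item a number $n$ such that the members of $\BF$ have at most $\kappa(X)$
restrictions to $\{u\geqq n\}$ (use Lemma \ref{shell} if $u$ is unbounded);
\item maps $v,v_i\in\mathcal D$ with $|v-\min\{u,n+2\}|<1$ and
$|v_i-d(g(\cdot),y_{n,i})|<\varepsilon$;
\item the restriction of $g$ to $\{v\geqq n+1\}\subset\{u\geqq n\}$.
\end{itemize}
For each pair $(n,v)$ that occurs, the last item takes at most $\kappa(X)$
values. So at most $\kappa(X)$ different data occur. Let $g$ and $g'$ have
the same data. If $v(x)\geqq n+1$, then $g(x)=g'(x)$. Otherwise $u(x)<n+2$,
so $d(g(x),y_{n,i})<\varepsilon$ for some $i$, and then
$d(g'(x),y_{n,i})<3\varepsilon$. Thus $d(g,g')\leqq4\varepsilon$. Since
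$\varepsilon$ is arbitrary, (ii) follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dichotomy}}
Throughout this section, $M$ is a nonempty, connected, locally contractible
open subset of $\BF$. Thus $M$ is path-connected. Until \S3.3, $Y$ is an
arbitrary metric space.

For $g,h\in\BF$ and $a\in\beta X$, let $d_a(g,h)$ be the value at $a$ of the
continuous extension of $x\mapsto d(g(x),h(x))$. Each $d_a$ is a pseudometric
with $d_a\leqq d$. If $g$ and $h$ agree at all points of $X$ near $a$, then
$d_a(g,h)=0$.

We call $P\subset X$ \textit{$\varepsilon$-movable} if there are $g,g'\in M$
with $d(g(x),g'(x))\geqq2\varepsilon$ for all $x\in P$, and \textit{movable}
if this holds for some $\varepsilon>0$.

\subsection{Preliminary lemmas for the approximations}

\begin{Lem}\label{mix}
If $\Phi\colon Z\times I\to\BF$ and $\xi\colon Z\to C(X,I)$ are maps, then
$\Psi(z)(x)=\Phi(z,\xi(z)(x))(x)$ defines a map $\Psi\colon Z\to\BF$.
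\end{Lem}
\begin{proof}
Evaluation $\BF\times X\to Y$ is continuous, so $\Psi(z)\in\BF$. The distance
$d(\Psi(z),\Psi(z'))$ is at most
\[
\sup_td(\Phi(z,t),\Phi(z',t))
+\sup_{|s-t|\leqq\|\xi(z)-\xi(z')\|}d(\Phi(z,s),\Phi(z,t)).
\]
Both terms tend to $0$ as $z'\to z$, since $I$ is compact.
\end{proof}

\begin{Lem}\label{short}
Let $P$ be $\varepsilon$-movable, $f\in M$ and $0<r\leqq\varepsilon$. There
is a path $\gamma\colon I\to\BF$ starting at $f$ such that
$d(\gamma(t),f)\leqq r$ for all $t$, and $\max_td_a(\gamma(t),f)\geqq r/2$
for all $a\in\overline P$.
\end{Lem}
\begin{proof}
Let $\sigma$ be a path in $M$ from $f$ through the two maps that witness
movability. Put $m(x,t)=\max_{s\leqq t}d_x(\sigma(s),f)$. This function is
continuous and nondecreasing in $t$, with $m(x,0)=0$, and
$m(x,1)\geqq\varepsilon$ for $x\in P$. Take a map
$\zeta\colon[0,\infty)\to I$ equal to $1$ on $[0,r/2]$ and to $0$ on
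$[r,\infty)$, and define $\xi\in C(X,I)$ by
\[
\xi(x)=\int_0^1\zeta(m(x,t))\,dt.
\]
If $m(x,t)=r$ then $\xi(x)\leqq t$, and if $m(x,t)=r/2$ then $\xi(x)\geqq t$.
Hence $m(x,\xi(x))$ is at most $r$ everywhere and at least $r/2$ on $P$.
By Lemma \ref{mix}, $\gamma(t)(x)=\sigma(t\xi(x))(x)$ defines a path, and it
has the required properties for $a\in P$. They pass to $\overline P$ because
$d_a(\gamma(t),f)$ is jointly continuous in $(a,t)$.
\end{proof}

A \textit{gauge} is a $1$-Lipschitz map $\eta\colon M\to(0,1]$ such that each
ball $B(h,\eta(h))$ of $\BF$ lies in $M$. Every open cover $\CU$ of $M$ is
refined by the balls of a gauge, namely
$\eta(h)=\frac12\min\{1,\sup_{U\in\CU}d(h,\BF\setminus U)\}$. For
$h,h^*,g\in M$, the Lipschitz condition gives
\begin{equation}\label{gauge}
d(h^*,h)\leqq\frac{\eta(h)}4\ \text{ and }\ d(h^*,g)\leqq\frac{\eta(g)}4
\quad\Longrightarrow\quad\eta(h)\geqq\frac{\eta(g)}2.
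\end{equation}

\begin{Lem}\label{sep}
Let $0<c\leqq1$. Let $\psi_\alpha\colon A_\alpha\to M$ be maps on subsets of
$M$ with $d(\psi_\alpha(h),h)\leqq\eta(h)/4$ and
\[
d(\psi_\alpha(h),\psi_{\alpha'}(h'))\geqq c\min\{\eta(h),\eta(h')\}
\quad(\alpha\neq\alpha').
\]
Then $\{\psi_\alpha(A_\alpha)\}$ is discrete in $M$.
\end{Lem}
\begin{proof}
By \eqref{gauge}, each ball $B(g,c\eta(g)/4)$ meets at most one of these sets.
\end{proof}

Now fix an $\varepsilon$-movable set $P$ and a gauge $\eta\leqq\varepsilon$.
For $f\in M$, let $r(f)$ be the power of $2$ in $(\eta(f)/16,\eta(f)/8]$.
Choose an open neighborhood $O(f)$ which contracts to $f$ inside
$B(f,r(f)/4)$, and follow this contraction by the path of Lemma \ref{short}
with $r=r(f)$.

Take a locally finite, $\sigma$-discrete open cover $\{O_w\}_{w\in W}$ of $M$
with $O_w\subset O(f_w)$, and put $r_w=r(f_w)$. Splitting each discrete
subfamily according to the value of $r_w$, we assign a \textit{color}
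$c(w)\in\N$ to each $w$. We obtain homotopies
$\Phi_w\colon O_w\times I\to\BF$ and paths $\gamma_w\colon[1/2,1]\to\BF$ with
the following properties.
\begin{itemize}
\item[(a)] The sets $O_w$ of one color $\theta$ are pairwise disjoint and
have the same value $r_w=r^\theta$. (Put $r^\theta=1$ for unused colors.)
\item[(b)] For $h\in O_w$, we have $d(h,f_w)<r_w/4$ and
$\eta(h)/20<r_w<\eta(h)/5$.
\item[(c)] $\Phi_w(h,0)=h$ and $d(\Phi_w(h,t),f_w)\leqq r_w$. Moreover
$\Phi_w(h,t)=\gamma_w(t)$ for $t\geqq1/2$, and $\gamma_w(1/2)=f_w$.
\item[(d)] For each $a\in\overline P$ there is $t(w,a)\in[1/2,1]$ such that
\[d_a(\gamma_w(t(w,a)),f_w)\geqq r_w/2.\]
\end{itemize}
Finally, choose maps $\chi_w\colon M\to I$ with $\supp\chi_w\subset O_w$ such
that the sets $C_w=\chi_w^{-1}(1)$ cover $M$.

\begin{Lem}[main lemma]\label{mainlemma}
Let $\xi_w\in C(X,I)$ $(w\in W)$ satisfy $\xi_w\xi_{w'}=0$ whenever
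$c(w)\neq c(w')$. Then there is a map $\psi\colon M\to M$ such that
\begin{itemize}
\item[(i)] $d(\psi(h),h)\leqq\eta(h)/4$,
\item[(ii)] $\psi(h)(x)=\gamma_w(\xi_w(x))(x)$ if $h\in C_w$ and
$\xi_w(x)\geqq1/2$,
\item[(iii)] $\psi(h)(x)=h(x)$ if $\xi_w(x)=0$ for all $w$.
\end{itemize}
\end{Lem}
\begin{proof}
By Lemma \ref{mix}, $\psi_w(h)(x)=\Phi_w(h,\chi_w(h)\xi_w(x))(x)$ defines a
map $\psi_w\colon O_w\to\BF$. By (a), for each $(h,x)$ at most one $w$ has
$\chi_w(h)\xi_w(x)>0$. Put $\psi(h)(x)=\psi_w(h)(x)$ if there is such a $w$,
and $\psi(h)(x)=h(x)$ otherwise.

Given $h_0\in M$, let $W_0$ be the finite nonempty set of $w$ with
$h_0\in\supp\chi_w$. Its members have different colors. Let
$N\subset\bigcap_{w\in W_0}O_w$ be a neighborhood of $h_0$ missing the other
supports. The closed sets
\[
X^w=\{x\,;\,\xi_{w'}(x)=0\text{ for all }w'\in W_0\setminus\{w\}\}
\quad(w\in W_0)
\]
cover $X$, and $\psi(h)=\psi_w(h)$ on $X^w$ for $h\in N$. Hence
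$\psi(h)\in\BF$, and
$d(\psi(h),\psi(h_0))\leqq\max_{w\in W_0}d(\psi_w(h),\psi_w(h_0))$. So $\psi$
is continuous. By (b) and (c), $d(\psi_w(h),h)\leqq5r_w/4<\eta(h)/4$. This
gives (i) and $\psi(h)\in M$. Properties (ii) and (iii) hold by definition.
\end{proof}

\subsection{Proof of the approximation properties}
In each of the next three proofs, we fix the data (a)--(d) for the given
movable set and an arbitrary sufficiently small gauge $\eta$.

\begin{Prop}\label{cells}
If $P$ is movable and $\kappa=\kappa(P)$ is uncountable, then $M$ has the
$\kappa$-discrete cells property.
\end{Prop}
\begin{proof}
Let $A_\alpha$ $(\alpha<\kappa)$ be compact subsets of $M$. By Lemma
\ref{sep}, it suffices to construct maps $\psi_\alpha$ as in Lemma
\ref{mainlemma} such that
\begin{equation}\label{avoid}
d\Bigl(\psi_\alpha(h),\bigcup_{\alpha'<\alpha}\psi_{\alpha'}(A_{\alpha'})\Bigr)
\geqq\frac{\eta(h)}{160}\quad(h\in A_\alpha).
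\end{equation}
We proceed by induction. The union in \eqref{avoid} has a dense subset $G$
with $|G|<\kappa$. Let $W_\alpha$ be the finite set of $w$ for which $C_w$
meets $A_\alpha$. Call two distinct points $a,a'\in\overline P$ \textit{twins}
if
\[
d_a(g,f_w)=d_{a'}(g,f_w)\quad\text{for all }g\in G,\ w\in W_\alpha.
\]

There are infinitely many disjoint pairs of twins. Otherwise, let $S$ be the
union of a finite maximal family of disjoint pairs. No two points outside $S$
are twins, so each point of $S$ has at most one twin outside $S$. Thus all
twins lie in a finite set. The functions $a\mapsto d_a(g,f_w)$, together with
one further continuous function, then separate the points of $\overline P$.
By the Stone--Weierstrass theorem, $C(\overline P,\R)$ has density less than
$\kappa$, a contradiction.

Choose disjoint pairs of twins $\{a_w,a_w'\}$ for $w\in W_\alpha$. Choose maps
$\xi_w\colon\beta X\to I$, with pairwise disjoint supports missing all the
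points $a'_{w'}$, such that $\xi_w=t(w,a_w)$ near $a_w$. Put $\xi_w=0$ for
$w\notin W_\alpha$, and let $\psi_\alpha$ be the resulting map. If
$h\in A_\alpha\cap C_w$, then $\psi_\alpha(h)$ agrees with
$\gamma_w(t(w,a_w))$ near $a_w$ and with $h$ near $a_w'$. Hence
\[
d_{a_w}(\psi_\alpha(h),f_w)\geqq r_w/2,\qquad
d_{a_w'}(\psi_\alpha(h),f_w)\leqq r_w/4.
\]
For $g\in G$ the two corresponding numbers are equal. Therefore
$d(\psi_\alpha(h),g)\geqq r_w/8$, and \eqref{avoid} follows from (b).
\end{proof}

For LFAP we need different arguments in the non-pseudocompact and the
pseudocompact case.

\begin{Prop}\label{LFAP1}
If there is an infinite, movable, strongly discrete set $D$ with
$|Y|\leqq2^{|D|}$, then $M$ has LFAP.
\end{Prop}
\begin{proof}
Partition $D$ into sets $D(j,\theta,\theta')$ $(j,\theta,\theta'\in\N)$, each
of size $|D|$. Fix one of them, $R=D(j,\theta,\theta')$, and put
$s=\frac12\min\{r^\theta,r^{\theta'}\}$. For $w$ of color $\theta$ or
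$\theta'$, let
\[
Q(w,R)=\prod_{x\in R}\bigl\{\gamma_w(1/2)(x),\ \gamma_w(t(w,x))(x)\bigr\}
\subset Y^R.
\]
By (d), this set consists of $2^{|D|}$ points at mutual sup-distance at least
$s$. Since $|Y|\leqq2^{|D|}$, there are at most $2^{|D|}$ different sets of
this form. Well-order them in type at most $2^{|D|}$. From each of them
choose in turn a \textit{blue} and a \textit{red} point, so that any two
chosen points are at distance at least $s/2$. This is possible because at
each step fewer than $2^{|D|}$ points have been chosen, and each of them
excludes at most one candidate. Do this for every $R$.

Fix $k\in\N$. Assign $D(j,\theta,\theta')$ to the color $\theta$ if $j=k$,
and to the color $\theta'$ if $j\neq k$. For $w\in W$ put
$\xi_w=\sum_xt_xu_x$, where the $u_x$ witness strong discreteness and $x$
runs over the sets $R$ assigned to $c(w)$. Here $t_x\in\{1/2,t(w,x)\}$ is
chosen so that $(\gamma_w(t_x)(x))_{x\in R}$ is the blue point of $Q(w,R)$ if
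$j=k$, and the red point if $j\neq k$. Each $R$ is assigned to one color
only, so Lemma \ref{mainlemma} gives a map $\psi_k$.

Let $k\neq l$, $h\in C_w$ and $h'\in C_{w'}$. On $R=D(k,c(w),c(w'))$, the
restriction of $\psi_k(h)$ is blue and that of $\psi_l(h')$ is red. Hence
\[
d(\psi_k(h),\psi_l(h'))\geqq\tfrac14\min\{r_w,r_{w'}\}
\geqq\tfrac1{80}\min\{\eta(h),\eta(h')\}.
\]
By Lemma \ref{sep}, the family $\{\psi_k(M)\}$ is discrete.
\end{proof}

An infinite compact space need not contain a nontrivial convergent sequence.
The following elementary substitute is enough for us.

\begin{Lem}\label{net}
Every infinite compact space $K$ has a sequence of infinite subsets $E_j$
such that each open cover of $K$ has a member containing some $E_j$.
\end{Lem}
\begin{proof}
Let $K'\neq\emptyset$ be the set of non-isolated points. If $a$ is isolated
in $K'$, take a closed neighborhood of $a$ meeting $K'$ only in $a$. Any
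injective sequence in it converges to $a$, and we take the tails of one such
sequence.

If $K'$ has no isolated points, the usual dyadic construction gives a map
$\pi$ from a closed set $L\subset K'$ onto $\{0,1\}^\N$. By Zorn's lemma we
may assume that no proper closed subset of $L$ is mapped onto. Let the $E_j$
be the preimages of the nonempty basic open sets. If $U$ is open and meets
$L$, the closed set $\pi(L\setminus U)$ misses one of these basic sets, so
$U$ contains some $E_j$.
\end{proof}

\begin{Prop}\label{LFAP2}
If a clopen pseudocompact subspace $X'\subset X$ contains an infinite movable
set $P$, then $M$ has LFAP.
\end{Prop}
\begin{proof}
For each $g\in\BF$ the set $g(X')$ is compact, so $g$ extends continuously
over $\overline{X'}=\beta X'$. We keep the letter $g$ for the extension.
Take sets $E_j\subset\overline P$ as in Lemma \ref{net}.

Fix $k\in\N$. We choose points $a_{\theta,j},a'_{\theta,j}\in E_j$
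$(\theta\in\N,\ j\leqq k)$ with pairwise disjoint open neighborhoods in
$\beta X$. We do this one point at a time, so that the complement $Z$ of the
closures of the neighborhoods already chosen meets each of $E_1,\dots,E_k$ in
an infinite set. To choose the next point in $E_j$, take $k+1$ points of
$E_j\cap Z$ with neighborhoods in $Z$ having disjoint closures. For each
$i\leqq k$, at most one of these closures contains all but finitely many
points of $E_i\cap Z$. So one of the $k+1$ choices is admissible.

Let $w$ have color $\theta$. By (d), for $j\leqq k$ there is
$t_j\in\{1/2,t(w,a_{\theta,j})\}$ such that
\[
d\bigl(\gamma_w(t_j)(a_{\theta,j}),f_w(a'_{\theta,j})\bigr)\geqq r_w/4.
\]
Let $\xi_w\colon\beta X\to I$ be supported in the $2k$ neighborhoods belonging
to $\theta$, equal to $t_j$ near $a_{\theta,j}$ and to $1/2$ near
$a'_{\theta,j}$. The map $\psi_k$ given by Lemma \ref{mainlemma} satisfies
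\begin{equation}\label{osc}
\diam\psi_k(h)(E_j)\geqq\eta(h)/80\quad(h\in M,\ j\leqq k).
\end{equation}

Given $g\in M$, choose $j$ with $\diam g(E_j)<\eta(g)/400$. Suppose that
$k\geqq j$ and $d(\psi_k(h),g)<\eta(g)/800$. Then
$\diam\psi_k(h)(E_j)<\eta(g)/200$, whereas \eqref{gauge} and \eqref{osc} give
the lower bound $\eta(g)/160$. So $B(g,\eta(g)/800)$ misses $\psi_k(M)$ for
all $k\geqq j$.
\end{proof}

\subsection{Completion of the proof}
It remains to find movable sets. Suppose now that $Y$ is locally
contractible, so that its components are open and path-connected. Fix
$f\in M$ and consider the clopen sets
\[
X_k=\{x\in X\,;\,\text{the component of $f(x)$ has diameter}>1/k\}.
\]

\begin{Lem}\label{movable}
For each $k$ there is an open cover $\CV$ of $Y$ such that every
$(f|_{X_k},\CV)$-small subset of $X_k$ is movable.
\end{Lem}
\begin{proof}
Take $0<r<1/(2k)$ with $B(f,3r)\subset M$. Suppose that the component of $y$
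has diameter greater than $1/k$. Choose an open neighborhood $V_y$ which
contracts to $y$ in $B(y,r/2)$. Follow the contraction by a path from $y$
stopped when it first reaches distance $r$. This gives a homotopy
$G_y\colon V_y\times I\to Y$ with
\[
G_y(z,0)=z,\qquad d(G_y(z,t),z)\leqq2r,\qquad d(G_y(z,1),z)\geqq r/2.
\]
Let $\CV$ consist of the sets $V_y$ and the remaining components of $Y$.
Let $u_i\colon X_k\to I$ witness that $P$ is small, with
$f(\supp u_i)\subset V_{y_i}$. Put $g(x)=G_{y_i}(f(x),u_i(x))$ on $\supp u_i$
and $g(x)=f(x)$ elsewhere. Then $g$ is continuous and $d(g,f)\leqq2r$, so
$g\in M$. Moreover $d(g(x),f(x))\geqq r/2$ on $P$.
\end{proof}

\begin{Th}\label{general}
Let $Y$ be separable and locally contractible, and let $M$ be a completely
metrizable ANR. If some $X_k$ is infinite, then $M$ is an
$\ell^2(\tau)$-manifold, where $\tau=\sup_k\kappa(X_k)$.
\end{Th}
\begin{proof}
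Since $M$ is connected, $g(x)$ lies in the component of $f(x)$ for all
$g\in M$ and $x\in X$. So members of $M$ differ by at most $1/k$ outside
$X_k$. Proposition \ref{weight}(ii), applied to each nonempty $X_k$, gives
$\wt(M)\leqq\tau$.

If $\kappa\leqq\tau$ has uncountable cofinality, then $\kappa\leqq\kappa(X_k)$
for some $k$. By Proposition \ref{weight}(i) and Lemma \ref{movable}, there
is a movable set $P$ with $\kappa(P)=\kappa(X_k)$. By Proposition
\ref{cells}, $M$ has the $\kappa$-discrete cells property.

Now let $X_k$ be infinite. If it is not pseudocompact, an unbounded real map
yields an infinite strongly discrete subset of $X_k$. This set is movable by
Lemma \ref{movable}, and Proposition \ref{LFAP1} applies because
$|Y|\leqq2^{\aleph_0}$. If $X_k$ is pseudocompact, then $f(X_k)$ is compact.
It is therefore a finite union of closed sets, each lying in a member of the
cover $\CV$ of Lemma \ref{movable}. The preimage in $X_k$ of one of them is
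infinite and small, hence movable, and Proposition \ref{LFAP2} applies. In
both cases $M$ has LFAP, and Theorem \ref{char} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Hilbert manifolds are completely metrizable ANR's. Conversely, let $C(X,Y)$
or $C_B(X,Y)$ be a completely metrizable ANR. Evaluation at a point retracts
it onto the constant maps, so $Y$ is an ANR. Apply Theorem \ref{general} to
each component $M$, noting that $X_k=X$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Again $Y$ is an ANR. Let $M$ be the component of $f$. By Theorem
\ref{general}, we may assume that all $X_k$ are finite. The set
$X'=\bigcup_kX_k$ is then countable and discrete. It is clopen, being the
preimage of a union of components. Let $Y_x$ be the component of $f(x)$. The
set $\{g\in\BF\,;\,g(x)\in Y_x\text{ for all }x\}$ contains $M$ and is
identified with $\prod_{x\in X'}Y_x$. It carries the product topology, since
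only finitely many factors have diameter greater than $1/k$. So it is
connected and equals $M$.
\end{proof}

\section{Remarks on Theorem \ref{main}}
\subsection{The role of the ANRU condition}
We prove Theorem \ref{findim}. For related descriptions of ANRU's by uniform
local contractibility, see Isbell~\cite{Isbell} and Melikhov~\cite{Mel}.

\begin{Prop}\label{converse}
Let $Y$ be a separable metric space of uniform dimension at most $n$. If
$C(\N,Y)$ is locally contractible, then $Y$ is an ANRU.
\end{Prop}
\begin{proof}
\textsf{Step 1.} For each $k\geqq1$ and $\varepsilon>0$ there is $\delta>0$
with the following property: every equicontinuous sequence of maps
$\partial\Delta^k\to Y$ with images of diameter less than $\delta$ extends to
an equicontinuous sequence of maps $\Delta^k\to Y$ with images of diameter
less than $\varepsilon$.

Otherwise, take a counterexample $(\varphi_{j,i})_i$ for each $\delta=1/j$.
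Define $f\in C(\N\times\N,Y)$ by $f(j,i)=\varphi_{j,i}(v)$, where $v$ is a
vertex. Replacing the $j$-th row of $f$ by $(\varphi_{j,i})_i$ gives a map
$\partial\Delta^k\to C(\N\times\N,Y)$ within $1/j$ of $f$. For large $j$ it
extends over $\Delta^k$ within $B(f,\varepsilon/3)$. The $j$-th row of this
extension gives a contradiction.

\textsf{Step 2.} Fix a countable dense set $Y_0\subset Y$. Let
$\CP_k(\delta)\subset\CP(Y,\delta)$ consist of the measures supported on at
most $k+1$ points of $Y_0$. It is a countable union of simplexes. We show
that for each $k$ there are $\delta>0$ and a uniformly continuous map
$\lambda\colon\CP_k(\delta)\to Y$ satisfying $(*)$.

For $k=0$, send each Dirac measure to its point. Suppose that $\lambda$ is
given on $\CP_{k-1}(\delta)$. Let $\delta_j\downarrow0$ correspond to
$\varepsilon=1/j$ in Step 1. By $(*)$ we can decrease $\delta$ so that
$0<\diam\lambda(\partial\sigma)<\delta_1$ for every $k$-simplex $\sigma$.
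Extend $\lambda$ equicontinuously over those $\sigma$ with
$\delta_{j+1}\leqq\diam\lambda(\partial\sigma)<\delta_j$, with images of
diameter less than $1/j$. Since $1/j\to0$, all these extensions together are
equicontinuous, and $(*)$ persists. If $\|\mu-\nu\|<2$, the normalization of
$\min\{\mu,\nu\}$ lies in the simplexes carrying $\mu$ and $\nu$, within
$\|\mu-\nu\|$ of both. Hence $\lambda$ is uniformly continuous.

\textsf{Step 3.} Let $Y$ be closed in a metric space $Z$. For each $j$ take
an open cover of $Y$ of mesh less than $1/j$ and order at most $n+1$, and
$0<l_j<1/j$ such that every $4l_j$-ball of $Y$ lies in a member. For a member
$U$ put
\[
U'=\{y\in Y\,;\,B(y,4l_j)\cap Y\subset U\},\quad
p_U(z)=\max\{0,2l_j-d(z,U')\}.
\]
Let $d(z,y)<l_j$ with $y\in Y$. Then some $p_U(z)$ exceeds $l_j$, and
$p_U(z)>0$ implies $y\in U$. Place the mass $p_U(z)$ at a fixed point of
$Y_0\cap U$ and normalize. This gives a uniformly continuous map $\mu_j$ from
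the $l_j$-neighborhood of $Y$ to $\ell^1(Y_0)$, such that $\mu_j(z)$ is
supported on at most $n+1$ points of $B(z,2/j)$.

Choose $s_j\downarrow0$ with $s_j<l_{j+1}$. For $j\geqq2$ let $a_j$ be the
hat function which equals $1$ at $s_j$, vanishes outside $(s_{j+1},s_{j-1})$
and is affine in between. Take $\lambda$ from Step 2 with $k=2n+1$, and put
\[
r(z)=\lambda\Bigl(\sum_ja_j(d(z,Y))\mu_j(z)\Bigr)\quad(z\notin Y),
\qquad r|_Y=\mathrm{id}.
\]
This is defined on some $\varepsilon$-neighborhood of $Y$. It is uniformly
continuous on the part where $d(z,Y)\geqq s$, for each $s>0$. By $(*)$,
$d(r(z),z)\to0$ uniformly as $d(z,Y)\to0$. So $r$ is a uniformly continuous
retraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{findim}]
Proposition \ref{bary} and Theorem \ref{main} give (3)$\Rightarrow$(1), and
(1)$\Rightarrow$(2) is trivial. Assume (2). Then $Y$ is an ANRU by
Proposition \ref{converse}. If its components had arbitrarily small
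diameters, we could choose $f\in C(\N,Y)$ with all the sets $X_k$ finite. By
the proof of Theorem \ref{dichotomy}, $f$ would have a separable
neighborhood, contrary to (2) (cf.~\cite[Theorem 4.1]{Yam}).
\end{proof}

\subsection{Counterexamples}
Let $A$ be a closed subset of a separable Banach space $E$. Suppose that $A$
is contractible and is a uniformly continuous retract of an
$\varepsilon$-neighborhood. Then $A$ is an AR. Give $Y=A^\N$ the metric
$\sup_j2^{-j}\min\{1,\|y_j-y'_j\|\}$. It is separable, complete and
path-connected.

It is also a uniform ANR. Indeed, let $Y$ be closed in $Z$. Dugundji's formula
extends each coordinate projection to a map $Z\to E$ which is uniformly
continuous at $Y$. On a closed uniform neighborhood of $Y$, compose it with
the retraction onto $A$, and extend the result to a map $Z\to A$. These maps
together form a retraction $Z\to Y$ which is uniformly continuous at $Y$.

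The space $C(X,Y)$ is the topological product $C(X,A)^\N$. Thus it is an AR
if $C(X,A)$ is an AR, and it is not locally connected if $C(X,A)$ is
disconnected.

\begin{proof}[Proof of Theorem \ref{counter}]
For (i), take $A=\R$. If $X$ is noncompact and metrizable, the bounded maps
form a proper clopen subset of $C(X,\R)$.

For (ii), let $T$ be the suspension of $\R P^2$, realized as a polyhedron
containing $0$ in some $\R^e$. It is simply connected and has finite reduced
homology groups, so all its homotopy groups are finite by Serre's theorem.
Fix a retraction $r$ onto $T$ from a closed $4\delta$-neighborhood. Let
\[
A=\{\omega\in C(I,T)\,;\,\omega(0)=0\},\qquad Y_2=A^\N.
\]
Then $C(X,A)$ is the space of maps $X\times I\to T$ vanishing on
$X\times\{0\}$. Consider it inside the Banach space of bounded maps
$X\times I\to\R^e$ vanishing on $X\times\{0\}$. Composition with $r$ is a
uniformly continuous retraction of a uniform neighborhood onto it. So
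$C(X,A)$ is an ANR, and the contractible space $A$ is as above.

\begin{Claim}\label{cl1}
If $X$ is metrizable and finite-dimensional, then $C(X,A)$ is an AR.
\end{Claim}
It suffices to contract an arbitrary map $\varphi\colon S^k\to C(X,A)$. Put
$\Omega=C(S^k,T)$. By the evaluation fibration, the groups $\pi_i(\Omega,0)$
are finite. The map $\varphi$ corresponds to a map
$g\colon X\times I\to\Omega$ whose image is equicontinuous. By the
Arzel\`a--Ascoli theorem this image has a finite $\delta$-net $V\ni0$.

Take a locally finite open cover $\{U\}$ of $X$ of finite order, and points
$x_U$, such that $\|g(x,t)-g(x_U,t)\|<\delta$ for $x\in U$ and $t\in I$. Let
$N$ be the polyhedron of its nerve and $\pi\colon X\to N$ a canonical map.
Define $g_1\colon N\times I\to C(S^k,\R^e)$ by
$g_1(y,t)=\sum_Uy(U)g(x_U,t)$. Triangulate $K=N\times I$, with
$K_0=N\times\{0\}$ as a subcomplex, so that $g_1$ varies by less than $\delta$
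on each simplex. Send each vertex $v$ to a point of $V$ within $2\delta$ of
$g_1(v)$, using $0$ for $v\in K_0$, and extend affinely to a map $g_2$. If
$x$ lies in all the sets $U$ with $y(U)>0$, then
$\|g_2(y,t)-g(x,t)\|<4\delta$. Hence $g_3=r\circ g_2$ is a map $K\to\Omega$.
A straight line homotopy followed by $r$ deforms $\varphi$ in $C(X,A)$ to the
map corresponding to $g_3\circ(\pi\times\mathrm{id})$.

Order the vertices of $K$, so that each simplex is identified with a standard
one. Then $g_3$ has only finitely many different restrictions to simplexes.
The formula $H((y,t),s)=g_3(y,(1-s)t)$ gives a homotopy from $g_3$ to $0$
relative to $K_0$. We modify $H$, relative to
$K\times\partial I\cup K_0\times I$, so that it has only finitely many
different restrictions to the prisms $\sigma\times I$. Suppose this is done
for $\dim\sigma<i$. For $\dim\sigma=i$, only finitely many maps
$H|_{\partial(\sigma\times I)}$ occur. Since $\pi_{i+1}(\Omega,0)$ is finite,
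each of them has finitely many extensions up to homotopy relative to the
boundary. Choose one representative of each class, deform
$H|_{\sigma\times I}$ to it for $\sigma\not\subset K_0$, and apply the
homotopy extension property. The process ends because $\dim K<\infty$.

Now the maps $(p,s)\mapsto H((\pi(x),t),s)(p)$, for $x\in X$ and $t\in I$,
form an equicontinuous family on $S^k\times I$. So they define a
null-homotopy in $C(X,A)$, and the claim is proved.

\begin{Claim}\label{cl2}
If $X=\bigoplus_mI^m$, then $C(X,A)$ is disconnected.
\end{Claim}
Let $L\subset A$ be the loop space of $T$, which is connected. By the
Bott--Samelson theorem~\cite{BS}, $H_*(L;\Z/2)$ is the tensor algebra on
$\tilde H_*(\R P^2;\Z/2)$, so it is nonzero in every degree. For each $n$
choose a compact polyhedron $K_n$ and a map $u_n\colon K_n\to L$ which is
nonzero on $H_n(\,\cdot\,;\Z/2)$. Embed the $K_n$ in different cubes of $X$.
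As $A$ is an AR, the $u_n$ extend to a map $f\colon X\to A$.

If the ANR $C(X,A)$ is connected, there is a path $(f_s)$ in it from $0$ to
$f$. Define $f'\colon X\to A$ by $f'(x)(s)=f_s(x)(1)$. The image of $f'$ is
equicontinuous, and the paths $f'(x)$ and $f(x)$ have the same endpoint. In
particular, all the sets $f'(K_n)$ lie in one compact set $C\subset L$. The
map $x\mapsto f'(x)*f(x)^{-1}\in L$ is defined on whole cubes, so it is
null-homotopic on each $K_n$. Hence $u_n\simeq f'|_{K_n}$ in $L$. Since $L$
has the homotopy type of a CW complex, the inclusion $C\to L$ factors up to
homotopy through a finite complex. So $u_n$ is zero on $H_n$ for large $n$,
a contradiction.

By Claim \ref{cl1} and Theorem \ref{main}, $C(X,Y_2)$ is a contractible
$\ell^2(\wt(\beta X))$-manifold for infinite finite-dimensional metrizable
$X$. Such a manifold is homeomorphic to its model~\cite{HS}. Claim \ref{cl2}
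gives the rest of (ii).
\end{proof}

We have not found an intrinsic description of the infinite-dimensional spaces
$Y$ for which $C(\N,Y)$ is an ANR. The space $Y_2$ suggests the following.

\begin{Q}\normalfont
If $C(\N,Y)$ is an ANR, must $C(X,Y)$ be an ANR for every finite-dimensional
metrizable space $X$?
\end{Q}

\section{Maps into spaces with curvature bounded above}
\begin{Lem}\label{convex}
Let $Y$ be a complete metric space and $\rho,c>0$. Suppose that whenever
$d(y,y')<\rho$ there is $m\in Y$ such that
\[
d(z,m)^2\leqq\tfrac12d(z,y)^2+\tfrac12d(z,y')^2-c\,d(y,y')^2
\quad\text{for all }z\in B(y,\rho).
\]
Then $Y$ has a barycenter map.
\end{Lem}
\begin{proof}
We use the classical center of mass. Put $\delta=\rho/10$, and for
$\mu\in\CP(Y,\delta)$ let $E_\mu(y)=\sum_z\mu(z)d(y,z)^2$. Then
$\inf E_\mu\leqq(\diam\supp\mu)^2<\delta^2$. A point with
$E_\mu(y)\leqq4\delta^2$ is within $3\delta$ of every point of $\supp\mu$.
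For two such points, the hypothesis gives
\[
c\,d(y,y')^2\leqq\tfrac12E_\mu(y)+\tfrac12E_\mu(y')-\inf E_\mu.
\]
Thus minimizing sequences are Cauchy, and $E_\mu$ has a unique minimizer
$\lambda(\mu)$. We have $d(\lambda(\mu),\supp\mu)\leqq\diam\supp\mu$, which
gives $(*)$.

If $\|\mu-\nu\|\leqq1/6$, the two supports meet. So
$|E_\mu-E_\nu|\leqq9\delta^2\|\mu-\nu\|$ at both $\lambda(\mu)$ and
$\lambda(\nu)$. Hence
$E_\mu(\lambda(\nu))\leqq\inf E_\mu+18\delta^2\|\mu-\nu\|\leqq4\delta^2$, and
the displayed inequality yields
$c\,d(\lambda(\mu),\lambda(\nu))^2\leqq9\delta^2\|\mu-\nu\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
The hypothesis of Lemma \ref{convex} holds, with $m$ the midpoint, for
$\mathrm{CAT}(K)$ spaces by Ohta~\cite[Proposition 3.1]{Ohta}, and in case
(iii) by the Hessian comparison theorem. So in all three cases $Y$ has a
barycenter map. By Proposition \ref{bary}, $C(X,Y)$ is a complete ANR, and
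Theorem \ref{main} applies.
\end{proof}

\section{Generalization of the range space}
Separability of $Y$ entered the proof of Theorem \ref{main} only through
cardinal estimates. We therefore also obtain the following extension of
\cite[Theorem 6.3]{Yam}, where $Y$ is a complete ANRU of weight at most
$\wt(X)$.

\begin{Th}
Let $X$ be a metrizable space of infinite weight $\nu$ containing a closed
discrete set $D$ of size $\nu$. Let $Y$ be a metric space of weight at most
$2^\nu$ whose path-components have diameters bounded away from zero. Then
$C(X,Y)$ is an $\ell^2(2^\nu)$-manifold if and only if it is a completely
metrizable ANR. The same is true of $C_B(X,Y)$.
\end{Th}
\begin{proof}
We have $|Y|\leqq2^\nu$ and $|C(X,Y)|\leqq|Y|^\nu\leqq2^\nu$. The set $D$ is
strongly discrete, and $\kappa(D)=2^\nu$. If the function space is an ANR,
then so is $Y$, and by Lemma \ref{movable} the set $D$ is movable for each
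component $M$. Now apply Propositions \ref{cells} and \ref{LFAP1} and Theorem
\ref{char}.
\end{proof}

The bound $2^\nu$ is sharp. Let $Y$ be a Hilbert space of larger weight with
a segment attached at one endpoint. This is a complete $\mathrm{CAT}(0)$
space, so $C(X,Y)$ is a complete ANR. The constant map at the free endpoint
has a neighborhood of weight at most $2^\nu$, while the constant maps into
the Hilbert space do not. Hence $C(X,Y)$ is not an $\ell^2(\tau)$-manifold
for any $\tau$.

\begin{thebibliography}{99}
\bibitem{BC} T.~Banakh and R.~Cauty, \textit{Topological classification of
closed convex sets in Fr\'echet spaces}, Studia Math. \textbf{205} (2011), 1--11.
\bibitem{BR} T.~Banakh and D.~Repov\v{s}, \textit{Detecting Hilbert manifolds
among isometrically homogeneous metric spaces}, Topology Appl. \textbf{157}
(2010); arXiv:0908.4205.
\bibitem{BZ} T.~Banakh and I.~Zarichnyy, \textit{Topological groups and convex
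sets homeomorphic to non-separable Hilbert spaces}, Cent. Eur. J. Math.
\textbf{6} (2008), 77--86.
\bibitem{BS} R.~Bott and H.~Samelson, \textit{On the Pontryagin product in
spaces of paths}, Comment. Math. Helv. \textbf{27} (1953), 320--337.
\bibitem{CS} A.~Calder and J.~Siegel, \textit{Homotopy and uniform homotopy},
Trans. Amer. Math. Soc. \textbf{235} (1978), 245--270.
\bibitem{Cos} C.~Costantini, \textit{On the density of the space of continuous
and uniformly continuous functions}, Topology Appl. \textbf{153} (2006),
1056--1078.
\bibitem{HS} D.~W.~Henderson and R.~Schori, \textit{Topological classification
of infinite dimensional manifolds by homotopy type}, Bull. Amer. Math. Soc.
\textbf{76} (1970), 121--124.
\bibitem{Isbell} J.~R.~Isbell, \textit{Uniform neighborhood retracts}, Pacific
J. Math. \textbf{11} (1961), 609--648.
\bibitem{Mel} S.~A.~Melikhov, \textit{Metrizable uniform spaces},
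arXiv:1106.3249.
\bibitem{Michael} E.~Michael, \textit{Uniform AR's and ANR's}, Compositio
Math. \textbf{39} (1979), 129--139.
\bibitem{Ohta} S.~Ohta, \textit{Convexities of metric spaces}, Geom. Dedicata
\textbf{125} (2007), 225--250.
\bibitem{Sakai} K.~Sakai, \textit{The space of cross sections of a bundle},
Proc. Amer. Math. Soc. \textbf{103} (1988), 956--960.
\bibitem{SY} J.~Smrekar and A.~Yamashita, \textit{Function spaces of CW
homotopy type are Hilbert manifolds}, Proc. Amer. Math. Soc. \textbf{137}
(2009), 751--759.
\bibitem{Tor} H.~Toru\'nczyk, \textit{Characterizing Hilbert space topology},
Fund. Math. \textbf{111} (1981), 247--262; correction, ibid. \textbf{125}
(1985), 89--93.
\bibitem{Yam} A.~Yamashita, \textit{Non-separable Hilbert manifolds of
continuous mappings}, arXiv:math/0610214.
\end{thebibliography}
\end{document}
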